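\documentclass[a4paper]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{mathrsfs, stmaryrd, fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand*{\R}{\mathbb{R}}
\newcommand*{\Z}{\mathbb{Z}}
\newcommand*{\Heis}{\mathbb{H}}
\newcommand*{\Cyl}{\mathbf{C}}
\newcommand*{\Exc}{\mathbf{E}}
\newcommand*{\Mass}{\mathbf{M}}
\newcommand*{\GG}{\mathbf{G}}
\newcommand*{\pp}{\mathbf{p}}
\newcommand*{\Ball}{\mathcal{B}}
\newcommand*{\EE}{\mathcal{E}}
\newcommand*{\Lag}{\mathscr{L}}
\newcommand*{\dd}{\mathrm{d}}
\newcommand*{\Dd}{\mathrm{D}}
\newcommand*{\del}{\partial}
\newcommand*{\eps}{\varepsilon}
\newcommand*{\res}{\mathbin{\llcorner}}
\newcommand*{\cur}[1]{\llbracket #1 \rrbracket}
\newcommand*{\step}[2]{\smallskip\noindent\underline{Step #1.} \emph{#2}}
\DeclareMathOperator{\spt}{spt}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Reg}{Reg}

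\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{assumption}[thm]{Assumption}
\numberwithin{equation}{section}

\title{A short proof of the partial regularity of Legendrian area-minimizing currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  We give a short proof of Orriols' $\eps$-regularity theorem for mass-minimizing Legendrian currents, in every dimension and multiplicity and for subriemannian metrics unrelated to the symplectic form. We then recover his existence and partial regularity theorems for the Legendrian Plateau and homology problems. The proof treats the Heisenberg group as a space of $1$-jets. A potential for the current is obtained by averaging one coordinate over the fibres, and competitors are obtained by multiplying jets by a cutoff function. No Lipschitz approximation is made and no boundary value problem is solved.
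\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to simplify the regularity theory of currents that minimize area under a Legendrian constraint. The subject goes back to Schoen and Wolfson \cite{SW01}, who proposed to find special Lagrangian submanifolds by minimizing area among Lagrangians, and were led to study their Legendrian lifts. For maps from surfaces they showed that minimizers are smooth away from isolated branch points and conical singularities. Pigati and Rivi\`ere \cite{PR24} have since developed a variational theory for Legendrian surfaces, and Gaia, Li and Orriols \cite{GLO26} have shown that the stable Schoen--Wolfson cones are minimizing.

The two-dimensional theory rests on a monotonicity formula which fails in higher dimensions. Orriols \cite{Orr24} got around this by working with currents and using the isoperimetric inequality of the Heisenberg group. His main theorem is an $\eps$-regularity result in the spirit of De Giorgi \cite{DG61} and Almgren \cite{Alm68}. Later regularity results in higher dimensions concern Hamiltonian stationary graphs \cite{BOS26} or Lagrangian currents with harmonic phase \cite{Din26}, and we know of no other proof of his theorem.

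The proof in \cite{Orr24} adapts the method of Schoen--Simon \cite{SS82} and Ambrosio--De Lellis--Schmidt \cite{ADS18}. It establishes quantitative height bounds and builds two Lipschitz approximations by Whitney extension. It then solves a fourth order Dirichlet problem, controlled by $L^p$ estimates up to the boundary and by Agmon's maximum principle. The graph of the solution is attached to the current by an isoperimetric filling, and the resulting decay is iterated over tilted cylinders. Much of this work is caused by the difficulty of extending and gluing Legendrians. We will see that in jet coordinates both operations are given by explicit formulas.

\subsection{Main results}

The central result is the $\eps$-regularity Theorem \ref{thm:eps}. It contains \cite[Theorem 4.7]{Orr24}, and we state it once the notation is in place. From it we deduce the two global theorems of \cite{Orr24}. Throughout, a $0$-dimensional cycle is understood to have total multiplicity zero.

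\begin{thm}[Plateau problem]\label{thm:plateau}
  Every compactly supported horizontal integral $(n-1)$-cycle $S$ in $\Heis^n$ bounds a compactly supported Legendrian integral current $T$ which has least mass among all Legendrian integral currents with boundary $S$. A relatively open and dense subset of $\spt T \setminus \spt S$ is an embedded real-analytic Legendrian submanifold.
\end{thm}

\begin{thm}[homology problem]\label{thm:homology}
  Let $(M^{2n+1},\Xi)$ be a closed contact manifold and let $g$ be a smooth metric on $\Xi$. Every class in $H_n(M,\Z)$ contains a Legendrian integral cycle $T$ which has least mass among the Legendrian integral cycles of that class. A relatively open and dense subset of $\spt T$ is a smooth embedded Legendrian submanifold.
\end{thm}

We identify $\Heis^n$ with the space of $1$-jets $(x,y,t)=(x,\Dd f(x),f(x))$ of functions on $\R^n$. The proof of Theorem \ref{thm:eps} rests on three observations.

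\begin{enumerate}[(1)]
  \item \emph{The current has a potential.} Let $u(x)$ be the average of the coordinate $t$ over the points of the current above $x$. The Legendrian condition says that $\Dd u$ is the average of $y$, and $\Dd^2u$ is a measure controlled by the excess. The function $u$ replaces both Lipschitz approximations.
  \item \emph{The current can be cut off.} The operation $f\mapsto\chi f+\phi$ acts on jets by a smooth map that preserves the Legendrian condition, even where $\chi$ vanishes. With $\chi=1$ these maps give the linearized equation. With $\phi=(1-\chi)w$ they glue the current to the jet of $w$, leaving no gap to be filled.
  \item \emph{Cylinders need not be tilted.} Subtracting a quadratic form from $f$ is an automorphism of $\Heis^n$ that fixes $x$. It changes the reference plane and leaves the cylinders in place.
\end{enumerate}

Apart from classical facts on currents, BV functions and interior elliptic regularity, the only input is the isoperimetric inequality of $\Heis^n$, which \cite{Orr24} also quotes. In the regularity theory we use it once, for the lower density bound. We also pass from Theorem \ref{thm:eps} to partial regularity with ordinary Euclidean tangent planes. This removes the need for intrinsic blow-ups, for the strong convergence of minimizers and for Wenger's theorem on flat convergence. The price is that we argue by compactness, so the smallness threshold is not explicit.

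Several ingredients are adapted from earlier work. The blow-up scheme is that of De Giorgi and Almgren. Replacing a minimizing current by the BV function that averages its slices is an idea of Bombieri \cite{Bom82}, and the BV estimate for slices is familiar from \cite{JS02, AK00}. The gluing estimate is a Caccioppoli inequality of the kind used by Evans \cite{Eva86}, combined with De Giorgi's choice of one good annulus among many. The maps in (2) are classical prolongations of point transformations, and for $\chi=1$ they are Hamiltonian variations as in \cite{SW01}. The density bound, the existence proofs and the higher regularity are standard arguments which we take, in shortened form, from \cite{Orr24}. What is new here is the use of (1)--(3) to prove the $\eps$-regularity theorem, and the shorter route from it to partial regularity.

\subsection{Structure of the paper}

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:existence} proves the density bound and the existence of minimizers. In Section \ref{sec:main} we state Theorem \ref{thm:eps} and use it to finish the proofs of Theorems \ref{thm:plateau} and \ref{thm:homology}. The proof of Theorem \ref{thm:eps} occupies Sections \ref{sec:averages} and \ref{sec:decay}.

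\section{Preliminaries and notation}\label{sec:prelim}

\subsection{The Heisenberg group as a jet space}

We realize $\Heis^n$ as $\R^n\times\R^n\times\R$ with the product and the left-invariant contact form
\[
  (x,y,t)(x',y',t')=(x+x',\,y+y',\,t+t'+y\cdot x'),\qquad \theta=\dd t-y\cdot\dd x .
\]
The exponential coordinates of \cite{Orr24} are $(x,y,\varphi)$ with $\varphi=\frac12x\cdot y-t$. The jet of a function $f$ is the map $j^1f(x)=(x,\Dd f(x),f(x))$, and it satisfies $(j^1f)^*\theta=0$. We write $\pp(x,y,t)=x$, we let $B_r(x)$ be a Euclidean ball of $\R^n$, and we put $\Cyl_r(x)=\pp^{-1}(B_r(x))$. Centres at the origin are omitted. Vectors in $\ker\theta$ are identified with $\R^{2n}$ by $(\dd x,\dd y)$, and the standard metric on them is the Euclidean one.

The gauge $\|\xi\|=((|x|^2+|y|^2)^2+16\varphi^2)^{1/4}$ defines a left-invariant distance $d(\xi,\xi')=\|\xi^{-1}\xi'\|$, whose open balls we denote by $\Ball_r(\xi)$. It is well known that $d$ is comparable to the Carnot--Carath\'eodory distance and that the horizontal gradient of the gauge has norm at most $1$. The product formula gives
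\begin{equation}\label{eq:coords}
  |x'-x|\le s,\qquad |y'-y|\le s,\qquad |t'-t|\le |y|s+s^2\qquad\text{if } d(\xi,\xi')\le s .
\end{equation}

We use three families of contact automorphisms. The \emph{dilations} $\delta_r(x,y,t)=(rx,ry,r^2t)$ multiply $d$ by $r$. The \emph{rotations} let $\mathsf U(n)$ act on $x+iy$ and fix $\varphi$; they are isometries and act transitively on oriented Lagrangian planes. The \emph{shears} are
\[
  \sigma_A(x,y,t)=\left(x,\;y+Ax,\;t+\tfrac12Ax\cdot x\right).
\]
Here and below the letters $A$ and $H$ denote symmetric $n\times n$ matrices. A shear fixes $\varphi$, so it is $2$-bilipschitz for $d$ when $|A|\le1$.

\subsection{Legendrian planes and metrics}

Let $\Lag\subset\bigwedge^n\R^{2n}$ be the set of unit simple $n$-vectors that span Lagrangian planes. Let $V$ be its linear span and let $\vec\pi_0=\del_{x^1}\wedge\dots\wedge\del_{x^n}$. For $s\in\R$ we denote by $L_{s,H}$ the map induced on $n$-vectors by
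\[
  (a,b)\longmapsto(a,\,sb+Ha),
\]
and we write $L_H=L_{1,H}$. The displayed map multiplies the symplectic form by $s$, so $L_{s,H}$ sends elements of $\Lag$ to multiples of elements of $\Lag$. We put
\begin{equation}\label{eq:tau}
  \vec\tau_A=L_A\vec\pi_0,\qquad \vec\pi_A=\vec\tau_A/|\vec\tau_A|,\qquad\text{so that}\qquad L_{s,H}\vec\tau_A=\vec\tau_{sA+H}.
\end{equation}
The map $A\mapsto\vec\pi_A$ parametrizes a neighbourhood of $\vec\pi_0$ in $\Lag$ and is bilipschitz on bounded sets. The image of $j^1f$ has tangent plane $\vec\pi_{\Dd^2f}$ and area element $|\vec\tau_{\Dd^2f}|\,\dd x$.

A metric $h$ on $\ker\theta$ induces a scalar product $h_\xi$ on $\bigwedge^n\R^{2n}$ at each point $\xi$. We call $h$ \emph{$(\Lambda,\mu)$-regular} on a set if, for all $\xi$ and $\zeta$ in that set,
\begin{align}
  \Lambda^{-1}|v|\le|v|_{h_\xi}&\le\Lambda|v| &&\text{for } v\in V,\label{eq:comparable}\\
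  \bigl||v|_{h_\xi}-|v|_{h_\zeta}\bigr|&\le\mu\,d(\xi,\zeta) &&\text{for } v\in\Lag.\label{eq:lipschitz}
\end{align}
A smooth metric is $(\Lambda,\mu)$-regular near every point, for some $\Lambda$ and $\mu$. Constants $C,c>0$ may change from line to line. They depend only on $n$, $\Lambda$ and the multiplicity $Q$ introduced below, unless a subscript says otherwise.

\section{Horizontal currents and existence of minimizers}\label{sec:existence}

\subsection{Fillings and the density bound}

For currents we follow \cite{Fed69, Sim83}. Rectifiable currents have integer multiplicity, denoted by $\Theta$, and integral currents need only have locally finite mass. A current $T$ is \emph{horizontal} if $T\res\theta=0$ and $T\res\dd\theta=0$, and \emph{Legendrian} if in addition it has dimension $n$. For a rectifiable current this means that $\theta$ and $\dd\theta$ vanish on almost every tangent plane. Horizontality is preserved by boundaries, by weak limits, and by push-forward under smooth maps that pull $\theta$ back to a multiple of $\theta$.

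The mass $\Mass$ and the measure $\|T\|$ refer to the Riemannian metric $|\dd x|^2+|\dd y|^2+\theta^2$. If $T$ is rectifiable and Legendrian, then $\vec T\in\Lag$ almost everywhere, and we set $\Mass^h(T)=\int|\vec T|_h\,\dd\|T\|$.

\begin{thm}[isoperimetric inequality]\label{thm:iso}
  There is $\gamma=\gamma(n)$ with the following property. Let $2\le k\le n$ and let $S$ be a compactly supported horizontal integral $(k-1)$-cycle in $\Heis^n$. Then $S=\del Y$ for a horizontal integral current $Y$ such that $\Mass(Y)\le\gamma\Mass(S)^{k/(k-1)}$ and $\spt Y$ lies within $d$-distance $\gamma\Mass(S)^{1/(k-1)}$ of $\spt S$.
\end{thm}

We quote this result. For metric integral currents the mass bound is \cite[Corollary 1.2]{BWY23}, applied to $\Heis^n$ as explained there after Corollary 1.3; see also \cite{You13}. The location of the filling is given by \cite[Lemma 3.4]{Wen05}. In dimensions at most $n$, metric integral currents and horizontal integral currents of finite mass coincide, with comparable masses, by \cite[Theorem 1.6]{Wil12} and \cite[Theorem 1.1]{FP25}. For $k=1$ we use instead that any two points $\xi,\xi'$ are joined by a horizontal curve of length at most $Cd(\xi,\xi')$.

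\begin{defn}\label{def:min}
  A Legendrian integral current $T$ is \emph{$h$-minimizing} in a ball $\Ball$ if $\del T=0$ in $\Ball$ and
  \[
    \Mass^h(T\res K)\le\Mass^h(S)
  \]
  for every Borel set $K\Subset\Ball$ and every rectifiable Legendrian current $S$ with $\spt S\Subset\Ball$ and $\del S=\del(T\res K)$.
\end{defn}

Balls are contractible, so the cycle $S-T\res K$ bounds an integral current in $\Ball$. Hence a current that minimizes mass among homologous Legendrian currents in an open set is minimizing in every ball of that set that misses its boundary.

\begin{lemma}[density bound]\label{lem:density}
  Let $T$ be $h$-minimizing in $\Ball_r(\xi)$, where $h$ satisfies \eqref{eq:comparable}, and let $\xi\in\spt T$. Then $\|T\|(\Ball_r(\xi))\ge cr^n$.
\end{lemma}

\begin{proof}
  Put $m(s)=\|T\|(\Ball_s(\xi))>0$. We may assume that $m(r/2)\le r^n$. For almost every $s<r/2$ the slice $S_s=\del(T\res\Ball_s(\xi))$ is a horizontal integral cycle with $\Mass(S_s)\le m'(s)$. We claim that $m'(s)\ge c\,m(s)^{1-1/n}$ for such $s$. Since $m$ is nondecreasing, the lemma follows by integrating $(m^{1/n})'\ge c$.

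  If $n=1$, minimality shows that $S_s\ne0$, so $m'(s)\ge1$. Let $n\ge2$. If $\gamma\Mass(S_s)^{1/(n-1)}<r/2$, the filling of Theorem \ref{thm:iso} lies in $\Ball_r(\xi)$, and minimality gives $m(s)\le\Lambda^2\gamma\,m'(s)^{n/(n-1)}$. Otherwise $m'(s)\ge cr^{n-1}\ge c\,m(s)^{1-1/n}$.
\end{proof}

\subsection{Existence of minimizers}

\begin{proof}[Proof of the existence in Theorem \ref{thm:plateau}]
  By Theorem \ref{thm:iso}, or by joining points when $n=1$, the cycle $S$ has a Legendrian filling of finite mass. The Federer--Fleming compactness theorem and the lower semicontinuity of the mass give a filling $T$ of least mass. By Lemma \ref{lem:density}, every unit ball that is centred on $\spt T$ and misses $\spt S$ has mass at least $c$. Since $\Mass(T)<\infty$, the support of $T$ is bounded.
\end{proof}

\begin{proof}[Proof of the existence in Theorem \ref{thm:homology}]
  Extend $g$ to a Riemannian metric on $M$. Weak limits of integral cycles of bounded mass stay in their homology class \cite[4.4.4, 5.1.6]{Fed69}. So the direct method applies as soon as the class contains one Legendrian cycle.

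  Cover $M$ by finitely many Darboux charts, and triangulate it smoothly by simplices of Carnot--Carath\'eodory diameter at most $r$, with $r$ small. By induction on $k\le n$ we assign to each $k$-simplex $\Delta$ a horizontal integral current $\Phi\Delta$ such that
  \[
    \del\Phi\Delta=\Phi\del\Delta,\qquad \Mass(\Phi\Delta)\le C_Mr^k,\qquad \spt\Phi\Delta \text{ lies within distance } C_Mr \text{ of } \Delta .
  \]
  Vertices are sent to themselves and edges to short horizontal curves. For $k\ge2$ we fill the cycle $\Phi\del\Delta$ in a chart by Theorem \ref{thm:iso}.

  A second induction, starting with $\mathsf K=0$ on vertices, gives ordinary integral currents $\mathsf K\Delta$ with $\del\mathsf K\Delta=\Phi\Delta-\cur\Delta-\mathsf K\del\Delta$. Indeed, the right-hand side is a cycle supported near $\Delta$, and it bounds in a small convex Riemannian ball. If $z$ is a simplicial cycle in the given class, then $\Phi z=\cur z+\del\mathsf Kz$ is a Legendrian cycle in the same class.
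\end{proof}

\section{Main regularity theorems}\label{sec:main}

\subsection{Assumptions and the \texorpdfstring{$\eps$}{epsilon}-regularity theorem}

\begin{assumption}\label{ass}
  $Q$ is a positive integer, and $T$ is a Legendrian integral current of finite mass in the open cylinder $\Cyl_R$, with $0\in\spt T$. Moreover:
  \begin{enumerate}[(a)]
    \item $\del T=0$ in $\Cyl_R$ and $\pp_\#T=Q\cur{B_R}$;
    \item $\Theta\ge Q$ holds $\|T\|$-almost everywhere;
    \item for every $\xi\in\spt T\cap\Cyl_{R/2}$, the metric $h$ is $(\Lambda,\mu)$-regular in $\Ball_{R/2}(\xi)$ and $T$ is $h$-minimizing there.
  \end{enumerate}
\end{assumption}

The \emph{excess} of $T$ with respect to the plane $\vec\pi_A$ is
\[
  \Exc(T,\Cyl_r(x),A)=\frac1{2r^n}\int_{\Cyl_r(x)}|\vec T-\vec\pi_A|^2\,\dd\|T\|,
\]
and we omit $A$ when it is zero. The function $J=\langle\vec T,\vec\pi_0\rangle$ is the signed Jacobian of $\pp$ along $T$, and $1-J=\frac12|\vec T-\vec\pi_0|^2$. Thus (a) gives
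\begin{equation}\label{eq:excess}
  r^n\,\Exc(T,\Cyl_r)=\int_{\Cyl_r}(1-J)\,\dd\|T\|=\|T\|(\Cyl_r)-Q|B_r| .
\end{equation}

\begin{thm}[$\eps$-regularity]\label{thm:eps}
  There are $\bar\eps,\bar C>0$, depending only on $n$, $\Lambda$ and $Q$, with the following property. If $T$ satisfies Assumption \ref{ass} and $\Exc(T,\Cyl_R)+\mu R\le\bar\eps$, then
  \[
    T\res\Cyl_{R/4}=Q\,(j^1f)_\#\cur{B_{R/4}}
  \]
  for a function $f\in C^{2,1/2}(B_{R/4})$ which satisfies
  \[
    R^{-2}\sup|f|+R^{-1}\sup|\Dd f|+\sup|\Dd^2f|+R^{1/2}[\Dd^2f]_{C^{1/2}}\le\bar C\bigl(\Exc(T,\Cyl_R)+\mu R\bigr)^{1/2}.
  \]
\end{thm}

\begin{rmk}
  This contains \cite[Theorem 4.7]{Orr24}, whose conclusion is stated in $\Cyl_{R/72}$. There $T$ is minimizing in an open set that contains all the balls in (c). The hypotheses on the metric include \eqref{eq:lipschitz} and
  \[
    \lambda\le|v|_h\le\Lambda\ \text{ for } v\in\Lag,\qquad |v|_h^2|w|_h^2-h(v,w)^2\ge\lambda^4|v|^2|w|^2\ \text{ for } v\perp w,
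  \]
  and the constants depend on $\Lambda/\lambda$. Multiplying $h$ by a constant rescales $\lambda$, $\Lambda$ and $\mu$ without changing the minimizers, so that statement is to be read with $\lambda=1$. Expanding in a basis of $V$ taken from $\Lag$, the first condition gives $|v|_h\le C(n)\Lambda|v|$ on $V$. The second, applied with $w\in V$, then gives $|v|_h\ge|v|/(C(n)\Lambda)$. Hence \eqref{eq:comparable} holds with $C(n)\Lambda$ in place of $\Lambda$.
\end{rmk}

\subsection{Partial regularity}

Let $\Reg T$ be the set of points of $\spt T$ near which $T$ is a constant multiple of an embedded $C^{1,1/2}$ Legendrian submanifold. It is relatively open in $\spt T$.

\begin{thm}\label{thm:partial}
  Let $T$ be a Legendrian integral current in an open set $\mathcal U\subset\Heis^n$. Suppose that every point of $\mathcal U$ lies in a ball in which $T$ is $h$-minimizing and $h$ is $(\Lambda,\mu)$-regular for some $\Lambda,\mu$. Then $\Reg T$ is dense in $\spt T$.
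\end{thm}

\begin{proof}
  Let $\mathcal V$ be an open set that meets $\spt T$ and lies in one of these balls, and let $Q$ be the essential minimum of $\Theta$ on $\mathcal V$. The set $\mathcal V\cap\{\Theta=Q\}$ has positive measure. So it contains a point of $\spt T$ at which, in the Euclidean sense, $\|T\|$ has an approximate tangent plane of multiplicity $Q$ and $\vec T$ has a Lebesgue point. These properties are invariant under diffeomorphisms. After a left translation and a rotation, the point is $0$ and the plane is $\vec\pi_0$.

  Consider the Euclidean boxes $W_r=\{|x|,|y|,|t|<r\}$. As $r\to0$ we have, for every $\eta>0$,
  \begin{gather}
    \|T\|(W_r)=Q|B_r|+o(r^n),\qquad\int_{W_r}|\vec T-\vec\pi_0|^2\,\dd\|T\|=o(r^n),\label{eq:tangent}\\
    \|T\|\bigl(W_{2r}\cap\{\max(|y|,|t|)\ge\eta r\}\bigr)=o(r^n).\label{eq:away}
  \end{gather}
  Let $\eta\le1/3$, and suppose that $\xi\in\spt T\cap\overline{W_r}$ has $\max(|y|,|t|)\ge3\eta r$. By \eqref{eq:coords}, the ball $\Ball_{\eta r}(\xi)$ lies in the set in \eqref{eq:away}. By Lemma \ref{lem:density} it has mass at least $c(\eta r)^n$, which is impossible for small $r$. Therefore
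  \begin{equation}\label{eq:thin}
    \max(|y|,|t|)=o(r)\qquad\text{on }\spt T\cap\overline{W_r}.
  \end{equation}

  For small $r$, regard $T'=T\res W_r$ as a current in $\Cyl_r$. By \eqref{eq:thin} it has no boundary there. By the constancy theorem $\pp_\#T'$ is an integer multiple of $\cur{B_r}$, and by \eqref{eq:tangent} the integer is $Q$ and $\Exc(T',\Cyl_r)\to0$. By \eqref{eq:coords} and \eqref{eq:thin}, the balls $\Ball_{r/2}(\xi)$ with $\xi\in\spt T'\cap\Cyl_{r/2}$ lie in $W_r\subset\mathcal V$. So Theorem \ref{thm:eps} applies to $T'$ with $R=r$, and $0\in\Reg T$.
\end{proof}

If $\Theta$ is constant, the same argument applies at $\|T\|$-almost every point. The singular set is then $\|T\|$-null, and hence $\mathcal H^n$-null by Lemma \ref{lem:density} and a covering argument.

\subsection{Higher regularity}

\begin{prop}\label{prop:higher}
  In Theorem \ref{thm:partial}, if $h$ is smooth or real-analytic, then so is the submanifold $\Reg T$.
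\end{prop}

\begin{proof}
  This is the usual bootstrap; compare \cite{BCW23}. Near a regular point, after a translation and a rotation, $T$ is a multiple of the image of $j^1f$ with $f\in C^{2,1/2}$. Comparison with $j^1(f+s\phi)$, for test functions $\phi$, shows that $f$ is a critical point of
  \[
    \int\mathcal F(j^1f,\Dd^2f)\,\dd x,\qquad \mathcal F(\xi,A)=|\vec\tau_A|_{h_\xi}.
  \]
  For $0\ne\eta\in\R^n$, the curve $s\mapsto\vec\tau_{A+s\eta\otimes\eta}$ is a nonconstant affine line in the hyperplane $\langle\cdot,\vec\pi_0\rangle=1$. A Euclidean norm has positive second derivative along such a line. Hence the fourth order Euler--Lagrange equation is elliptic.

  The difference quotients of $f$ solve linear elliptic equations in divergence form, whose coefficients and data are bounded in $C^{1/2}$. The interior Schauder estimates \cite[\S9]{ADN59} bound these quotients in $C^{2,1/2}$, so $f\in C^{3,1/2}$. Differentiating the equation and repeating gives $f\in C^\infty$. Finally, smooth solutions of analytic elliptic equations are analytic \cite{Mor58}.
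\end{proof}

\begin{proof}[End of the proof of Theorems \ref{thm:plateau} and \ref{thm:homology}]
  Apply Theorem \ref{thm:partial} and Proposition \ref{prop:higher}. In the first case take $\mathcal U=\Heis^n\setminus\spt S$ and the standard metric. In the second case work in Darboux charts, with the metric induced by $g$.
\end{proof}

\section{Fibre averages and the height bound}\label{sec:averages}

In this section all currents satisfy Assumption \ref{ass} with $R=1$ and with the same $Q$ and $\Lambda$. We write $E=\Exc(T,\Cyl_1)$. Since $T$ has finite mass, Lemma \ref{lem:density} shows that $\spt T\cap\Cyl_{1/2}$ is bounded.

\subsection{Averaging over the fibres}

Let $\Sigma\subset\spt T$ be a rectifiable set that carries $T$ and on which $\Theta\ge Q$. By the area formula, for almost every $x$ the fibre $\Sigma_x=\Sigma\cap\pp^{-1}(x)$ is finite and $J\ne0$ on it. For $r\le1/2$ and a function $g$ that is smooth near $\overline{\Cyl_r}$, we define the \emph{fibre average}
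\[
  \bar g(x)=\frac1Q\sum_{\xi\in\Sigma_x}\Theta(\xi)\sgn J(\xi)\,g(\xi),\qquad x\in B_r .
\]
The area formula gives, for bounded Borel functions $\phi$,
\begin{equation}\label{eq:average}
  Q\int_{B_r}\bar g\,\phi\,\dd x=\int_{\Cyl_r}g\,(\phi\circ\pp)\,J\,\dd\|T\|,\qquad\text{and so}\qquad Q\|\bar g\|_{L^1(B_r)}\le\int_{\Cyl_r}|g|\,\dd\|T\| .
\end{equation}
Assumption \ref{ass}(a) says that $\bar1=1$. Hence a function of $x$ alone is its own average.

Let $\omega^i$ be the contraction of $\dd x^1\wedge\dots\wedge\dd x^n$ with $\del_{x^i}$. To an $n$-vector $v$ we associate the matrix $\mathsf m(v)_{ik}=\langle\dd y^k\wedge\omega^i,v\rangle$, so that $\mathsf m(\vec\tau_A)=A$. We denote by $\nabla^Tg$ the tangential gradient. Since $\dd y^k$ vanishes on $\vec\pi_0$, and $\dd t=y\cdot\dd x$ on $T$,
\begin{equation}\label{eq:gradients}
  |\nabla^Ty^k|+|\mathsf m(\vec T)|\le C|\vec T-\vec\pi_0|,\qquad|\nabla^T(t-w\circ\pp)|\le|y-\Dd w\circ\pp|
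\end{equation}
for every smooth function $w$ on $\R^n$. From now on we write $w$ for $w\circ\pp$.

\begin{lemma}\label{lem:averages}
  Fibre averages have the following properties.
  \begin{enumerate}[(i)]
    \item Outside a set of measure at most $E$, the fibre $\Sigma_x$ is a single point and $\bar g(x)$ is the value of $g$ there.
    \item $\bar g\in BV(B_r)$ and $|\Dd\bar g|(B_r)\le C\int_{\Cyl_r}|\nabla^Tg|\,\dd\|T\|$.
    \item The function $u=\bar t$ satisfies $\Dd u=\bar y$ and $Q\,\Dd^2u=\pp_\#\bigl(\mathsf m(\vec T)\|T\|\bigr)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $N(x)=\sum_{\xi\in\Sigma_x}\Theta(\xi)$. Since $\bar1=1$, almost every fibre is nonempty. Thus $N\ge Q$, and $N\ge2Q$ wherever the fibre has more than one point. On the other hand, by \eqref{eq:excess},
  \[
    \int_{B_1}(N-Q)\,\dd x=\int_{\Cyl_1}|J|\,\dd\|T\|-Q|B_1|\le E .
  \]
  Together with $\bar1=1$ this proves (i). Next, test $\del T=0$ with $g\phi\,\omega^i$, where $\phi\in C_c^\infty(B_r)$. By \eqref{eq:average},
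  \[
    -Q\int\bar g\,\del_i\phi\,\dd x=\int\phi\,\langle\dd g\wedge\omega^i,\vec T\rangle\,\dd\|T\| .
  \]
  This gives (ii). For (iii), take $g=t$, for which $\langle\dd t\wedge\omega^i,\vec T\rangle=y^iJ$, and then $g=y^k$.
\end{proof}

The next lemma passes from $L^1$ information on averages to $L^2$ information on the current. It is proved by averaging $g^2$ as well as $g$.

\begin{lemma}\label{lem:rellich}
  Let $T_j$ be a sequence with $E_j\to0$. Fix $r\le1/2$, and let $\|\cdot\|_j$ be the norm of $L^2(\|T_j\|\res\Cyl_r)$. Suppose that the functions $g_j$ satisfy
  \[
    \sup_j\|\nabla^{T_j}g_j\|_j<\infty,\qquad\|\bar g_j\|_{L^1(B_r)}\to0,\qquad E_j\sup_{\spt T_j\cap\Cyl_r}g_j^2\to0 .
  \]
  Then $\|g_j\|_j\to0$.
\end{lemma}

\begin{proof}
  Otherwise $\|g_j\|_j$ is bounded below along a subsequence. Dividing by it preserves the hypotheses, so we may assume that $\|g_j\|_j=1$. Let $v_j$ be the fibre average of $g_j^2$. By \eqref{eq:average}, Lemma \ref{lem:averages}(ii) and the Cauchy--Schwarz inequality, $v_j$ is bounded in $BV(B_r)$. By Lemma \ref{lem:averages}(i), $v_j=(\bar g_j)^2$ outside a set of measure $E_j$, so $v_j\to0$ in measure. The compactness of $BV(B_r)$ in $L^1(B_r)$ now gives $v_j\to0$ in $L^1$. But by \eqref{eq:average} and \eqref{eq:excess},
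  \[
    Q\int_{B_r}v_j\,\dd x=1-\int_{\Cyl_r}g_j^2(1-J)\,\dd\|T_j\|\longrightarrow1,
  \]
  which is a contradiction.
\end{proof}

\subsection{The height bound}

We only need a qualitative statement.

\begin{lemma}\label{lem:height}
  If $E_j\to0$, then $\sup_{\spt T_j\cap\Cyl_r}(|y|+|t|)\to0$ for every $r<1/2$.
\end{lemma}

\begin{proof}
  Fix $r<s<1/2$ and let $g=\arctan y^k$. This function has two properties:
  \begin{itemize}
    \item $\int_{\Cyl_s}|\nabla^{T_j}g|^2\,\dd\|T_j\|\to0$, by \eqref{eq:gradients};
    \item on $\spt T_j\cap\Cyl_s$ it has a modulus of continuity for $d$ that is independent of $j$, by \eqref{eq:coords}.
  \end{itemize}
  Let $c_j$ be the mean value over $B_s$ of the fibre average of $g$ with respect to $T_j$. These numbers are bounded, by \eqref{eq:average}. By Lemma \ref{lem:averages}(ii) and the Poincar\'e inequality, the fibre average of $g-c_j$ tends to zero in $L^1(B_s)$. Lemma \ref{lem:rellich} then gives $\int_{\Cyl_s}|g-c_j|^2\,\dd\|T_j\|\to0$.

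  Suppose that $|g-c_j|\ge\eta>0$ at a point of $\spt T_j\cap\Cyl_r$. Then $|g-c_j|\ge\eta/2$ on the part of $\spt T_j$ in a ball around that point, whose radius is independent of $j$. By Lemma \ref{lem:density} this is impossible for large $j$. So $g-c_j\to0$ uniformly on $\spt T_j\cap\Cyl_r$. Since $0\in\spt T_j$ and $g(0)=0$, we get $c_j\to0$. This proves the statement for $y$, for every $r<1/2$.

  In particular $y\to0$ uniformly on $\spt T_j\cap\Cyl_s$. By \eqref{eq:gradients} and \eqref{eq:coords}, the function $g=\arctan t$ therefore has the same two properties for large $j$, and the same argument applies to it.
\end{proof}

\section{Comparison maps and excess decay}\label{sec:decay}

We continue to assume that $R=1$. This is no restriction, since a dilation reduces the general case to it and replaces $\mu$ by $\mu R$.

\subsection{The frozen integrand}

Let $h_0$ be the scalar product at the origin. For $|A|\le1$ we define
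\[
  G_A(v)=|v|_{h_0}-\frac{h_0(v,\vec\pi_A)}{|\vec\pi_A|_{h_0}},\qquad\GG_A(S)=\int G_A(\vec S)\,\dd\|S\| .
\]
The function $G_A$ is nonnegative and positively $1$-homogeneous, and
\begin{equation}\label{eq:G}
  G_A(v)\le C|v-\vec\pi_A|^2\quad\text{for } v\in V,\qquad G_A(v)\ge c|v-\vec\pi_A|^2\quad\text{for } v\in\Lag .
\end{equation}
The upper bound follows from $2|v|_{h_0}|\vec\pi_A|_{h_0}\le|v|_{h_0}^2+|\vec\pi_A|_{h_0}^2$ and \eqref{eq:comparable}. For the lower bound, note that $2G_A(v)/|v|_{h_0}$ is the squared $h_0$-distance between the radial projections of $v$ and $\vec\pi_A$ to the unit sphere of $h_0$. By \eqref{eq:comparable}, radial projection between the two unit spheres of $V$ is bilipschitz.

The function $F(A)=G_0(\vec\tau_A)$ is smooth. On $\{|A|\le2\}$ it is comparable to $|A|^2$ and its derivatives up to third order are bounded by $C$. Hence the bilinear form $\beta=\Dd^2F(0)$ satisfies
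\begin{equation}\label{eq:beta}
  c|H|^2\le\beta(H,H)\le C|H|^2 .
\end{equation}
We extend $\beta$ to all matrices by taking symmetric parts.

\begin{lemma}\label{lem:taylor}
  For $v\in\Lag$ and $|H|\le1$,
  \[
    \bigl|G_0(L_Hv)-G_0(v)-\beta(\mathsf m(v),H)\bigr|\le C\bigl(|H|\,|v-\vec\pi_0|^2+|H|^2\bigr).
  \]
\end{lemma}

\begin{proof}
  If $v=\vec\pi_A$ with $|A|\le1$, the left-hand side is $|F(A+H)-F(A)-\beta(A,H)|/|\vec\tau_A|$ by \eqref{eq:tau}. Taylor's formula bounds it by $C(|H||A|^2+|H|^2)$, and $|A|\le C|v-\vec\pi_0|$. For all other $v$ we have $|v-\vec\pi_0|\ge c$, and the left-hand side is at most $C|H|$.
\end{proof}

\subsection{Comparison maps}

Let $\chi$ and $\phi$ be smooth functions of $x$, with $0\le\chi\le1$. The operation $f\mapsto\chi f+\phi$ acts on jets by
\[
  \Psi(x,y,t)=\bigl(x,\;\chi y+t\,\Dd\chi+\Dd\phi,\;\chi t+\phi\bigr).
\]
A direct computation gives $\Psi^*\theta=\chi\theta$, so $\Psi$ pushes Legendrian currents forward to Legendrian currents. A horizontal vector $(a,b)$ has $t$-component $y\cdot a$. Hence $\Dd\Psi$ sends it to $(a,\chi b+Ha)$, where
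\begin{equation}\label{eq:H}
  H=y\otimes\Dd\chi+\Dd\chi\otimes y+t\,\Dd^2\chi+\Dd^2\phi .
\end{equation}
By the area formula, for Borel sets $K\subset\Cyl_{1/4}$,
\begin{equation}\label{eq:push}
  \GG_A\bigl(\Psi_\#(T\res K)\bigr)\le\int_KG_A(L_{\chi,H}\vec T)\,\dd\|T\| .
\end{equation}
Indeed, this inequality holds for the norm in $G_A$, and it is an equality for the linear term.

\begin{lemma}\label{lem:compare}
  Let $E\le1$ and $s\le1/4$, and suppose that $\chi=1$ and $\phi=0$ near $\del B_s$. Suppose also that $|H|\le1$ on $\spt T\cap\overline{\Cyl_s}$, and that this set and its image under $\Psi$ lie in $\Ball_{1/2}$. Then, for $|A|\le1$,
  \[
    \GG_A(T\res\Cyl_s)\le\GG_A\bigl(\Psi_\#(T\res\Cyl_s)\bigr)+C\mu .
  \]
\end{lemma}

\begin{proof}
  Put $T'=T\res\Cyl_s$ and $S=\Psi_\#T'$. The map $\Psi$ is the identity near $\spt\del T'$, so $\del S=\del T'$, and minimality gives $\Mass^h(T')\le\Mass^h(S)$. Both currents have mass at most $C$. By \eqref{eq:lipschitz} we may therefore replace $h$ by $h_0$ at the cost of $C\mu$. The linear term in $G_A$ is a form with constant coefficients in $\dd x$ and $\dd y$. It is exact, so it takes the same value on $S$ and on $T'$.
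\end{proof}

\subsection{Excess improvement}

\begin{prop}\label{prop:improve}
  There is a constant $C_*=C_*(n,\Lambda,Q)$, and for each $0<\rho\le1/16$ there is $\eps_\rho>0$, with the following property. If $T$ satisfies Assumption \ref{ass} with $R=1$, and $\EE$ is a number such that
  \[
    \Exc(T,\Cyl_1)\le\EE\le\eps_\rho,\qquad\mu\le\eps_\rho\EE,
  \]
  then there is a symmetric matrix $A$ with $|A|^2\le C_*\EE$ and $\Exc(T,\Cyl_\rho,A)\le C_*\rho^2\EE$.
\end{prop}

\begin{proof}
  If $\EE=0$ we take $A=0$. Otherwise fix $\rho$ and consider any sequence of currents $T_j$ and metrics $h_j$ with
  \[
    \Exc(T_j,\Cyl_1)\le\eps_j^2,\qquad0<\eps_j\to0,\qquad\mu_j=o(\eps_j^2).
  \]
  It suffices to prove the conclusion, with $\EE=\eps_j^2$, along a subsequence and with a constant that depends neither on $\rho$ nor on the sequence. We pass to subsequences without further mention. By Lemma \ref{lem:height},
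  \begin{equation}\label{eq:flat}
    |y|+|t|\to0\quad\text{uniformly on }\spt T_j\cap\overline{\Cyl_{1/4}} .
  \end{equation}

  \step{1}{Blow-up of the potentials.}
  Let $u_j$ be the fibre average of $t$ with respect to $T_j$. By Lemma \ref{lem:averages}(iii), \eqref{eq:gradients} and the Cauchy--Schwarz inequality, $|\Dd^2u_j|(B_{1/4})\le C\eps_j$. Choose affine functions $\ell_j$ such that $u_j-\ell_j$ and its gradient have mean zero on $B_{1/4}$. The Poincar\'e inequality and BV compactness give
  \begin{equation}\label{eq:blowup}
    \eps_j^{-1}(u_j-\ell_j)\to w\quad\text{in } W^{1,1}(B_{1/4}),\qquad\|w\|_{L^1(B_{1/4})}\le C .
  \end{equation}
  By \eqref{eq:flat} and \eqref{eq:average} we have $u_j\to0$ in $L^1(B_{1/4})$, and so $\ell_j\to0$.

  \step{2}{The linearized equation.}
  The forms $\beta_j$ associated with $h_j$ converge to a form $\beta$ that satisfies \eqref{eq:beta}. Let $\phi\in C_c^\infty(B_{1/4})$ and $\eta>0$, and put $\kappa=\pm\eta\eps_j$. By \eqref{eq:flat}, for large $j$ we may apply Lemma \ref{lem:compare} with $s=1/4$, $A=0$, $\chi=1$ and the function $\kappa\phi$. Here $H=\kappa\Dd^2\phi$. Using \eqref{eq:push}, Lemma \ref{lem:taylor} and Lemma \ref{lem:averages}(iii), we obtain
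  \begin{align*}
    -C\mu_j&\le\int_{\Cyl_{1/4}}\bigl(G_0(L_H\vec T_j)-G_0(\vec T_j)\bigr)\,\dd\|T_j\|\\
    &\le\kappa Q\int\beta_j(\Dd^2u_j,\Dd^2\phi)+C_\phi\bigl(|\kappa|\eps_j^2+\kappa^2\bigr),
  \end{align*}
  where $\Dd^2u_j$ is a measure. Dividing by $\eta\eps_j^2$ and using both signs of $\kappa$ gives
  \[
    Q\left|\int\beta_j\bigl(\eps_j^{-1}\Dd^2u_j,\Dd^2\phi\bigr)\right|\le C_\phi(\eps_j+\eta)+\frac{C\mu_j}{\eta\eps_j^2}.
  \]
  Let $j\to\infty$ and then $\eta\to0$. We find that $\int\beta(\Dd^2w,\Dd^2\phi)=0$ in the sense of distributions. By \eqref{eq:beta} this is an elliptic equation with constant coefficients. So $w$ is smooth in $B_{1/4}$, and the classical interior estimates (see \cite{Agm65}) give
  \begin{equation}\label{eq:interior}
    \|w\|_{C^3(B_{1/8})}\le C\|w\|_{L^1(B_{1/4})}\le C .
  \end{equation}

  \step{3}{The current is close to the jet of $w_j:=\ell_j+\eps_jw$.}
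  By \eqref{eq:flat} and \eqref{eq:interior}, the function $q_j=|y-\Dd w_j|+|t-w_j|$ tends to zero uniformly on $\spt T_j\cap\overline{\Cyl_{1/8}}$. We claim that
  \begin{equation}\label{eq:close}
    \int_{\Cyl_{1/8}}q_j^2\,\dd\|T_j\|=o(\eps_j^2).
  \end{equation}
  Apply Lemma \ref{lem:rellich} with $r=1/8$ to $g_j=\eps_j^{-1}(y^k-\del_kw_j)$. The tangential gradients are bounded in $L^2$ by \eqref{eq:gradients} and \eqref{eq:interior}. The averages $\eps_j^{-1}\del_k(u_j-w_j)$ tend to zero in $L^1$ by \eqref{eq:blowup}. Finally $E_j\sup g_j^2\le\sup q_j^2\to0$. This proves the claim for $y-\Dd w_j$. By \eqref{eq:gradients}, the same lemma now applies to $g_j=\eps_j^{-1}(t-w_j)$, and \eqref{eq:close} follows.

  \step{4}{Gluing.}
  Put $A_j=\eps_j\Dd^2w(0)$. By \eqref{eq:interior},
  \begin{equation}\label{eq:Aj}
    |A_j|\le C\eps_j,\qquad|\Dd^2w_j-A_j|\le C\rho\eps_j\quad\text{on } B_{2\rho}.
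  \end{equation}
  The measure $e_j=|\vec T_j-\vec\pi_{A_j}|^2\,\|T_j\|$ therefore has total mass at most $C\eps_j^2$. Divide $B_{2\rho}\setminus B_\rho$ into $\lceil\rho^{-n-2}\rceil$ annuli of equal width. One of them, say $B_s\setminus B_r$, satisfies
  \begin{equation}\label{eq:annulus}
    e_j(\Cyl_s\setminus\Cyl_r)\le C\rho^{n+2}\eps_j^2,
  \end{equation}
  and we may assume that it is the same for all $j$. Fix a cutoff $\chi$ that vanishes near $\overline{B_r}$ and equals $1$ near $\del B_s$. Let $\Psi_j$ be the comparison map given by $\chi$ and $\phi=(1-\chi)w_j$. Formula \eqref{eq:H} becomes
  \begin{equation}\label{eq:Hglue}
    H=(1-\chi)\Dd^2w_j+(y-\Dd w_j)\otimes\Dd\chi+\Dd\chi\otimes(y-\Dd w_j)+(t-w_j)\Dd^2\chi .
  \end{equation}
  Since $q_j\to0$ uniformly and $w_j\to0$ in $C^2(B_{1/8})$, Lemma \ref{lem:compare} applies for large $j$. We estimate the competitor separately over $B_r$ and over the annulus.

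  On $\Cyl_r$ we have $\Psi_j=j^1w_j\circ\pp$, so $\Psi_{j\#}(T_j\res\Cyl_r)=Q\,(j^1w_j)_\#\cur{B_r}$. By \eqref{eq:G} and \eqref{eq:Aj},
  \[
    \GG_{A_j}\bigl(\Psi_{j\#}(T_j\res\Cyl_r)\bigr)\le C\int_{B_r}|\Dd^2w_j-A_j|^2\,\dd x\le C\rho^{n+2}\eps_j^2 .
  \]
  Over the annulus, \eqref{eq:Hglue} and \eqref{eq:Aj} give $|\chi A_j+H-A_j|\le C\rho\eps_j+C_\rho q_j$. Hence, by \eqref{eq:tau},
  \begin{align*}
    |L_{\chi,H}\vec T_j-\vec\pi_{A_j}|&\le C|\vec T_j-\vec\pi_{A_j}|+|\vec\tau_{\chi A_j+H}-\vec\tau_{A_j}|\\
    &\le C|\vec T_j-\vec\pi_{A_j}|+C\rho\eps_j+C_\rho q_j .
  \end{align*}
  By \eqref{eq:excess} we have $\|T_j\|(\Cyl_s)\le C\rho^n$ for large $j$. So \eqref{eq:push}, \eqref{eq:G}, \eqref{eq:annulus} and \eqref{eq:close} yield
  \[
    \GG_{A_j}\bigl(\Psi_{j\#}(T_j\res(\Cyl_s\setminus\Cyl_r))\bigr)\le C\rho^{n+2}\eps_j^2+o(\eps_j^2).
  \]
  We add the two estimates and use Lemma \ref{lem:compare} and the lower bound in \eqref{eq:G}. Since $\mu_j=o(\eps_j^2)$, this gives
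  \[
    c\,e_j(\Cyl_\rho)\le\GG_{A_j}(T_j\res\Cyl_s)\le C\rho^{n+2}\eps_j^2+o(\eps_j^2).
  \]
  The constants $c$ and $C$ do not depend on $\rho$. So the conclusion holds with $A=A_j$ for large $j$.
\end{proof}

\subsection{Iteration}

\begin{proof}[Proof of Theorem \ref{thm:eps}]
  As before, $R=1$ and $E=\Exc(T,\Cyl_1)$. Fix $\xi\in\spt T\cap\Cyl_{1/4}$ and let $x=\pp(\xi)$.

  \step{1}{Normalization by shears.}
  For $r\le1/2$ and $|A|\le1$, consider the contact diffeomorphism $\Gamma(\zeta)=\xi\cdot\delta_r(\sigma_A(\zeta))$, and put
  \[
    T_{r,A}=(\Gamma^{-1})_\#(T\res\Cyl_r(x)),\qquad h'=r^{-2}\Gamma^*h .
  \]
  The map $\Gamma$ sends $\Cyl_s$ onto $\Cyl_{rs}(x)$ and $\Ball_{1/2}(\zeta)$ into $\Ball_r(\Gamma(\zeta))$. Also $|v|_{h'_\zeta}=|L_Av|_{h_{\Gamma(\zeta)}}$, and $L_A$ and its inverse have norm at most $2^n$. Therefore $T_{r,A}$ and $h'$ satisfy Assumption \ref{ass} with $R=1$, with $2^n\Lambda$ in place of $\Lambda$, and with $2^{n+1}\mu r$ in place of $\mu$.

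  The map $v\mapsto L_Av/|L_Av|$ is bilipschitz on $\Lag$ and sends $\vec\pi_H$ to $\vec\pi_{A+H}$. Hence $\Exc(T_{r,A},\Cyl_s,H)$ and $\Exc(T,\Cyl_{rs}(x),A+H)$ agree up to a factor depending only on $n$. Proposition \ref{prop:improve}, applied to $T_{r,A}$, thus gives a constant $C_1$ and, for each $\rho\le1/16$, a number $\eps>0$ with the following property. If
  \begin{equation}\label{eq:hyp}
    \Exc(T,\Cyl_r(x),A)\le\EE\le\eps\qquad\text{and}\qquad\mu r\le\eps\EE,
  \end{equation}
  then some $A'$ satisfies $|A'-A|^2\le C_1\EE$ and $\Exc(T,\Cyl_{\rho r}(x),A')\le C_1\rho^2\EE$. We fix $\rho$ so that $C_1\rho\le1$. By Lemma \ref{lem:height} we may decrease $\eps$ so that \eqref{eq:hyp} also implies
  \begin{equation}\label{eq:unit}
    |y|+|t|\le1\quad\text{on }\spt T_{r,A}\cap\Cyl_{1/4}.
  \end{equation}

  \step{2}{Decay.}
  Put $r_k=\rho^k/2$, $\EE_0=2^nE+\mu/\eps$ and $\EE_k=\rho^k\EE_0$. Then $\mu r_k\le\eps\EE_k$ for all $k$. If $\bar\eps$ is small, Step 1 produces inductively matrices $A_0=0,A_1,A_2,\dots$ with
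  \begin{equation}\label{eq:decay}
    \Exc(T,\Cyl_{r_k}(x),A_k)\le\EE_k,\qquad|A_{k+1}-A_k|^2\le C_1\EE_k .
  \end{equation}
  The induction can be continued because $\EE_k\le\eps$, and because summing a geometric series gives $|A_k|\le C\sqrt{\EE_0}\le1$.

  \step{3}{The current is a graph.}
  By \eqref{eq:unit}, every $\xi'\in\spt T$ with $|\pp(\xi')-x|<r_k/4$ satisfies $d(\xi,\xi')\le Cr_k$. This holds for all $k$, so
  \[
    d(\xi,\xi')\le C|\pp(\xi')-\pp(\xi)|\qquad\text{whenever }\xi'\in\spt T\text{ and }|\pp(\xi')-\pp(\xi)|<1/8 .
  \]
  As $\xi$ was arbitrary, $\pp$ is injective on $\spt T\cap\Cyl_{1/4}$. It maps this set onto $B_{1/4}$, because the set is bounded and $\pp_\#T=Q\cur{B_1}$. Its inverse is locally Lipschitz, by \eqref{eq:coords}. The $t$- and $y$-components of the inverse are $\bar t$ and $\bar y$, so by Lemma \ref{lem:averages}(iii) the inverse is $j^1f$ with $f=\bar t$. Moreover $|\Dd^2f|\le C$. A rectifiable current carried by a Lipschitz graph is determined by its projection, and therefore $T\res\Cyl_{1/4}=Q\,(j^1f)_\#\cur{B_{1/4}}$.

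  Now $\vec T=\vec\pi_{\Dd^2f}$ almost everywhere, and \eqref{eq:decay} gives
  \[
    \int_{B_{r_k}(x)\cap B_{1/4}}|\Dd^2f-A_k|^2\le C\EE_0\,r_k^{n+1}\qquad\text{for all } x\in B_{1/4}\text{ and } k\ge0,
  \]
  where $A_k$ depends on $x$. The case $k=0$ bounds $\Dd^2f$ in $L^2(B_{1/4})$. Campanato's theorem \cite[Chapter III]{Gia83} then gives $\|\Dd^2f\|_{C^{1/2}(B_{1/4})}\le C\sqrt{\EE_0}\le C(E+\mu)^{1/2}$. Since $0\in\spt T$, we have $f(0)=0$ and $\Dd f(0)=0$, and the remaining bounds follow by integration.
\end{proof}

\end{document}
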